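\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\LL}{\mathbb{L}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{rema}[prop]{Remark}
\newtheorem{defi}[prop]{Definition}
\newtheorem{conj}[prop]{Conjecture}

\title[Motivic decompositions for parabolic principal bundles]
{Motivic decompositions of moduli spaces of parabolic principal bundles on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple simply connected complex group, and let $M$ be the moduli space of
stable $G$-bundles on a curve $C$ with full flags and generic weights at $m$ points. We prove that if $m$ is large and the weights stay away from the boundary of the alcove, then the Hodge structure of $M$ is, up to Tate twists, a direct sum of those of products of symmetric powers and Jacobians of $C$. Outside the types $D_n$ $(n\geq 7)$, $E_7$ and $E_8$, the bound on $m$ is independent of the genus. This uniformity is deduced from Hikita's solution of the Stanley--Stembridge conjecture.
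\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, with Jacobian $J$ and symmetric powers $C_k$. Moduli spaces of bundles on $C$ are expected to be assembled from these varieties, both in the category of motives and at the level of derived categories. For the space $M(r,L)$ of stable bundles of rank $r$ and fixed determinant of coprime degree, the motivic decomposition in rank two is due to Lee \cite{Lee}. The matching semiorthogonal decomposition, predicted by Narasimhan and by Belmans, Galkin and Mukhopadhyay \cite{BGM}, was established by Tevelev and Torres \cite{TT} and Tevelev \cite{Tev}. G\'omez and Lee \cite{GL} found a decomposition in rank three, which Fu, Hoskins and Pepin Lehalleur \cite{FHP} lifted to Chow motives. G\'omez and Lee also proposed the following.

\begin{conj}\cite{GL}\label{conj:GL}
For every $r$, the motive of $M(r,L)$ is a direct sum of Tate twists of motives of products of the varieties $C_k$ and $J$.
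\end{conj}

One can ask the same question for any structure group. Xu \cite{Xu} constructs semiorthogonal families of products of symmetric powers for principal bundles, and leaves their complement undetermined. On the cohomological side, the Harder--Narasimhan recursion has been solved in great generality \cite{AB, LR, Holla, LS}. These solutions are alternating sums over parabolic subgroups whose terms have poles, and the signs of the multiplicities of the products are not visible in them. We know of no earlier decomposition with nonnegative multiplicities for a group outside type $A$.

\bigskip

In this paper we obtain such decompositions, up to Tate twists, for all simple groups. Outside type $A$ one needs parabolic structures to avoid strictly semistable bundles, so we work in that setting.

Let $G$ be simple and simply connected of rank $n$, with Weyl group $W$ and open fundamental alcove $\mathfrak A$. Fix $m\geq 1$ points of $C$ and generic weights $\tau=(\tau_1,\dots,\tau_m)\in\mathfrak A^m$. Let $M=M(G,\tau)$ be the projective moduli space of stable $G$-bundles with a Borel reduction at each of the points. For polarizable Hodge structures we write $V\sim V'$ if they have the same simple summands up to Tate twists, counted with multiplicity.

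In Definition \ref{def:N} we attach an integer $N(\kappa)$ to each multiset $\kappa=\{\kappa_1,\dots,\kappa_j\}$ of $j\leq n$ nonnegative integers. It depends on $G$ and $\tau$, but not on the curve or its genus. The decomposition that we are interested in is
\begin{equation}\label{eq:main}
H^*(M)\ \sim\ \bigoplus_{j=0}^{n}\ \bigoplus_{0\leq\kappa_1\leq\dots\leq\kappa_j\leq g-1}
H^*\big(J^{n-j}\times C_{g-1-\kappa_1}\times\dots\times C_{g-1-\kappa_j}\big)^{\oplus N(\kappa)}.
\end{equation}
It always holds as an identity of virtual classes. The problem is to show that the $N(\kappa)$ are nonnegative.

\begin{theo}\label{thm:main}
For every $G$ and every compact subset $\mathfrak K\subset\mathfrak A$ there is an integer $m_0$ with the following property. Let $\tau\in\mathfrak K^m$ be generic, and assume one of the following conditions. \\
(1) We have $m\geq m_0\max(1,g)^2$. \\
(2) We have $m\geq m_0$, and $G$ is not of type $D_n$ $(n\geq7)$, $E_7$ or $E_8$. \\
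Then all the multiplicities in \eqref{eq:main} are positive, and \eqref{eq:main} holds for every curve of genus $g$.
\end{theo}

Thus for the symplectic and odd spin groups of any rank, and for $G_2$, $F_4$ and $E_6$, one number of marked points works in all genera. For an arbitrary number of points we have the following results.

\begin{theo}\label{thm:few}
Let $G$ be as in Theorem \ref{thm:main} (2), and let $m\geq1$. There is an integer $K=K(G,m)$ such that $N(\kappa)>0$ as soon as some $\kappa_a\geq K$. In particular, the number of negative multiplicities in \eqref{eq:main} is bounded independently of $g$ and $\tau$.
\end{theo}

\begin{theo}\label{thm:rank2}
Let $G$ be $\mathrm{SL}_3$, $\mathrm{Sp}_4$ or $G_2$, and let $m\in\{1,2\}$. Then all $N(\kappa)$ are nonnegative, and \eqref{eq:main} holds for all curves and all generic weights.
\end{theo}

Let us describe the method. Following \cite{GL}, we separate the Jacobian part of the zeta function of $C$ and insert the result in the inversion formula. The multiplicities then become nonnegative combinations of finitely many integers $b_\lambda(1)$, indexed by partitions $\lambda$ with $|\lambda|\leq n$. Each of them is an alternating sum over Levi subgroups, whose leading term involves the monomial symmetric function $m_\lambda$ of the numbers $e(e+1)$, where $e$ runs through the exponents of the Levi subgroup.

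The key point is that these numbers are the eigenvalues of one matrix $XA$. Here $A$ is the Cartan matrix, $X=\diag(x_1,\dots,x_n)$, and the standard Levi subgroups correspond to the $2^n$ solutions of a system of quadratic equations in $x$. The alternating sum is the global residue $I$ of this system, and $I$ is positive on every monomial of degree $n$. For $k=n-|\lambda|$ we prove that
\[
\frac{b_\lambda(1)}{|W|^m}=\frac{1}{2^kk!}\,I\big(m_\lambda(XA)\,(c_1x_1+\dots+c_nx_n)^k\big)+O(m^{k-1/2}),
\]
where the $c_i$ are positive and of order $m$, and where the error vanishes if $k=0$.

It remains to control the coefficients of the polynomials $m_\lambda(XA)$. If the Dynkin diagram is a path, they are nonnegative combinations of the coefficients of chromatic symmetric functions of unit interval graphs in the elementary basis. The nonnegativity of the latter is the Stanley--Stembridge conjecture, proved by Hikita \cite{Hikita}.

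\bigskip

These results fall short of the full analogue of Conjecture \ref{conj:GL}. They concern Hodge realizations, they do not keep track of the Tate twists, and for few marked points they leave finitely many multiplicities undecided. We do not construct semiorthogonal decompositions.

\bigskip

The paper is organized as follows. Section 2 collects the known results that we use. In Section 3 we expand the class of $M$ in symmetric powers and Jacobians. Section 4 treats the residue $I$ and the polynomials $m_\lambda(XA)$. Theorems \ref{thm:main} and \ref{thm:few} are proved in Section 5, and Theorem \ref{thm:rank2} in Section 6. Section 7 discusses what remains open.

\bigskip

\noindent\textbf{Notation}. Varieties and stacks are defined over $\mathbb C$, and cohomology has rational coefficients. Every genus $g\geq0$ is allowed, and $C_0$ is a point. A partition $\lambda$ has size $|\lambda|$ and length $\ell(\lambda)$. The monomial and elementary symmetric functions are $m_\lambda$ and $\mathsf e_\lambda$. A symmetric function of a matrix means that function of its eigenvalues.

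\section{Preliminaries}

\subsection{Classes of Hodge structures}

Let $K_0(\mathrm{HS})$ be the Grothendieck ring of polarizable rational Hodge structures, and let $\LL=[\QQ(-1)]$. For a variety or stack $Z$ with pure cohomology we put $[Z]=\sum_i[H^i(Z)]$, without signs. Infinite sums are taken in the completion in which the weights tend to $+\infty$. Polarizable Hodge structures are semisimple, so $V\sim V'$ if and only if $[V]\equiv[V']$ modulo $\LL-1$.

Put $P(t)=\sum_a[\Lambda^aH^1(C)]t^a$. Macdonald's formula says that
\[
\sum_k[C_k]t^k=\frac{P(t)}{(1-t)(1-\LL t)}.
\]
For an integer $e\geq0$ set
\[
u(e)=\LL^{-e}(1-\LL^e)(1-\LL^{e+1}),\qquad \varphi_0(e)=1,\qquad
\varphi_\kappa(e)=\LL^{-e\kappa}+\LL^{(e+1)\kappa}\quad(\kappa\geq1).
\]
We use the decomposition of the zeta function in the following form.

\begin{prop}\cite[Section 3]{GL}\label{prop:zeta}
For $e\geq0$ we have
\[
\LL^{-eg}P(\LL^e)=[J]+u(e)\sum_{\kappa=0}^{g-1}[C_{g-1-\kappa}]\,\varphi_\kappa(e).
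\]
\end{prop}

The cases $e=0$ and $g\leq1$, which are not stated in \cite{GL}, follow at once from the definition of $P$.

\subsection{Root systems}

Let $\Phi^+$ be the set of positive roots of $G$, and let $\Delta=\{1,\dots,n\}$ index the simple roots $\alpha_i$ and the fundamental weights $\omega_i$. The Cartan matrix is $A_{ij}=\langle\alpha_j,\alpha_i^\vee\rangle$. The alcove $\mathfrak A$ is defined by $0<\alpha(\tau)<1$ for all $\alpha\in\Phi^+$.

A subset $S\subset\Delta$ determines a standard Levi subgroup $G_S$ with positive roots $\Phi_S^+$. Let $2\rho_S$ be the sum of $\Phi_S^+$, and let $2\rho^S$ be the sum of $\Phi^+\setminus\Phi_S^+$. Define $x_i(S)$ and $a_i(S)$ by
\begin{equation}\label{eq:xa}
2\rho_S=\sum_ix_i(S)\alpha_i,\qquad
a_i(S)=\langle2\rho^S,\alpha_i^\vee\rangle=2-\sum_jA_{ij}x_j(S).
\end{equation}
If $i\in S$, then $x_i(S)>0$ and $a_i(S)=0$. If $i\notin S$, then $x_i(S)=0$ and $a_i(S)\geq2$.

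Let $E_S$ be the multiset of the $n$ exponents of the reductive group $G_S$. Exactly $n-|S|$ of them are zero, and their sum is $|\Phi_S^+|$.

\subsection{Moduli of parabolic bundles}

\begin{defi}
The weights $\tau\in\mathfrak A^m$ are generic if $\langle\omega_i,\sum_pw_p\tau_p\rangle\notin\ZZ$ for all $i\in\Delta$ and all $(w_1,\dots,w_m)\in W^m$.
\end{defi}

For generic weights every semistable parabolic bundle is stable. The stable bundles form a smooth Deligne--Mumford stack of dimension $(g-1)\dim G+m|\Phi^+|$, possibly empty. Its coarse space $M$ is projective and has the same rational cohomology. See \cite{TW, HS, BS}.

A type for $S$ is a pair $t=(\delta,w)$. Here $\delta$ lies in the coroot lattice modulo the $\alpha_i^\vee$ with $i\in S$, and $w\in(W_S\backslash W)^m$. The type of a reduction to the standard parabolic subgroup with Levi factor $G_S$ records its degree and its position relative to the flags. The slope $\nu(t)$ is the orthogonal projection of $\delta+\sum_pw_p\tau_p$ to $\bigcap_{i\in S}\ker\alpha_i$. We put
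\[
c(S,t)=\sum_{\alpha\in\Phi^+\setminus\Phi^+_S}\Big(\alpha(\delta)+g-1+\#\{p:\alpha(w_p\tau_p)>0\}\Big).
\]
Let $\cB_{S,t}$ be the stack of $G_S$-bundles of degree $\delta$ with Borel reductions at the marked points. Let $\cB^{ss}_{S,t}$ be its semistable locus for the $G_S$-dominant conjugates of the weights $w_p\tau_p$.

We need two standard facts. The first is due to Atiyah and Bott \cite{AB}, and the Hodge structure is discussed in \cite{Tel, LS}. The second says that the Harder--Narasimhan stratification is perfect; see \cite{AB}, and \cite{TW, HS} for parabolic bundles.

\begin{theo}\label{thm:HN}
(1) Every connected component of the stack of $G_S$-bundles on $C$ has the class
\[
\beta_S=\prod_{e\in E_S}\frac{P(\LL^e)}{1-\LL^{e+1}}\prod_{e\in E_S,\ e>0}\frac1{1-\LL^e}.
\]
(2) We have
\[
[\cB_{S,t}]=\sum_{(R,t')}\LL^{c(R,t')-c(S,t)}\,[\cB^{ss}_{R,t'}].
\]
The sum runs over $R\subset S$ and over the types $t'$ for $R$ which induce $t$ and satisfy $\alpha_i(\nu(t'))>0$ for all $i\in S\setminus R$.
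\end{theo}

\subsection{Chromatic symmetric functions}

\begin{defi}\cite{St1}
The chromatic symmetric function of a finite graph $\Gamma$ is $\mathsf X_\Gamma=\sum_f\prod_vz_{f(v)}$, where $f$ runs over the proper colourings of the vertices by positive integers.
\end{defi}

A unit interval graph is the intersection graph of a finite family of closed intervals of length one in $\RR$.

\begin{theo}\cite{Hikita}\label{thm:Hikita}
If $\Gamma$ is a unit interval graph, then $\mathsf X_\Gamma$ is a nonnegative linear combination of the $\mathsf e_\lambda$.
\end{theo}

The net is a triangle with a pendant edge at each vertex. The tent is a triangle with a further triangle attached along each side.

\begin{theo}\cite{Weg}\label{thm:Wegner}
A finite graph is a unit interval graph if and only if it has no induced subgraph isomorphic to $K_{1,3}$, the net, the tent, or a cycle of length at least four.
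\end{theo}

Stanley \cite{St1} observed that positivity fails for the net. Colouring its triangle first gives
\begin{equation}\label{eq:net}
\begin{split}
\tfrac16\,\mathsf X_{\mathrm{net}}&=\mathsf e_3\mathsf e_1^3-m_{211}\mathsf e_1^2+m_{221}\mathsf e_1-m_{222}\\
&=\mathsf e_{321}-\mathsf e_{33}+\mathsf e_{411}+2\mathsf e_{42}+3\mathsf e_{51}+2\mathsf e_6.
\end{split}
\end{equation}

\section{Symmetric products and the inversion formula}

\subsection{The inversion formula}

For $w\in W^m$ put
\[
y(w)=\sum_pw_p\tau_p,\qquad d(w)=\#\{(p,\alpha):\alpha\in\Phi^+,\ \alpha(w_p\tau_p)>0\}.
\]
For $S\subset\Delta$ we define two functions of $\LL$ which do not involve the curve:
\begin{align*}
\gamma_S&=\prod_{i\notin S}\frac{-1}{(1-\LL)(1-\LL^{a_i(S)})}\prod_{e\in E_S,\ e>0}\frac1{u(e)},\\
\Theta_S&=\sum_{w\in W^m}\LL^{\,d(w)+\sum_ia_i(S)\lceil-\langle\omega_i,y(w)\rangle\rceil}.
\end{align*}
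The next formula is the parabolic version of that of Laumon and Rapoport \cite{LR}. We recall their argument, which rests on Langlands' combinatorial lemma.

\begin{prop}\label{prop:inversion}
We have
\[
[M]=\LL^{(g-1)|\Phi^+|}\sum_{S\subset\Delta}\gamma_S\,\Theta_S\prod_{e\in E_S}\LL^{-eg}P(\LL^e).
\]
\end{prop}

\begin{proof}
Consider the sum
\begin{equation}\label{eq:alt}
\sum_{S}(-1)^{n-|S|}\sum_{t}\LL^{c(S,t)}[\cB_{S,t}],
\end{equation}
where $t$ runs over the types with $\langle\omega_i,\nu(t)\rangle>0$ for all $i\notin S$. It converges because $a_i(S)>0$ for $i\notin S$. Substitute Theorem \ref{thm:HN} (2). If $\nu=\nu(t')$, the coefficient of $\LL^{c(R,t')}[\cB_{R,t'}^{ss}]$ is
\[
\prod_{i\notin R}\big(\mathbf 1_{\alpha_i(\nu)>0}-\mathbf 1_{\langle\omega_i,\nu\rangle>0}\big).
\]
Suppose that it is nonzero. Then $\alpha_i(\nu)\langle\omega_i,\nu\rangle\leq0$ for all $i\in\Delta$. The square of the length of $\nu$ is a positive combination of these products, so $\nu=0$. Every factor of the coefficient then vanishes, and hence $R=\Delta$. So \eqref{eq:alt} equals $[M]$.

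The class $[\cB_{S,t}]$ is $\beta_S$ times the $m$-th power of the class of the flag variety of $G_S$. For each $p$, the class of this flag variety is
\[
\sum_{v\in W_S}\LL^{\#\{\alpha\in\Phi_S^+\,:\,\alpha(vw_p\tau_p)>0\}}.
\]
These factors turn the sum over $(W_S\backslash W)^m$ into a sum over $W^m$ with weight $\LL^{d(w)}$. Write $\delta=\sum_{i\notin S}\delta_i\alpha_i^\vee$. By genericity, the condition on $t$ is $\delta_i\geq\lceil-\langle\omega_i,y(w)\rangle\rceil$. Summing the geometric series in the $\delta_i$, we get
\[
[M]=\sum_S\beta_S\,\LL^{(g-1)(|\Phi^+|-|\Phi_S^+|)}\,\Theta_S\prod_{i\notin S}\frac{-1}{1-\LL^{a_i(S)}}.
\]
Now use Theorem \ref{thm:HN} (1) and the equality $|\Phi_S^+|=\sum_{e\in E_S}e$.
\end{proof}

\subsection{Expansion in symmetric products}

The elements $\LL^{-e}$ and $\LL^{e+1}$ have sum $u(e)+1+\LL$ and product $\LL$. Hence there are $f_{\kappa,k}(\LL)\in\ZZ[\LL]$, independent of $e$, such that
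\[
\varphi_\kappa(e)=\sum_{k=0}^{\kappa}f_{\kappa,k}(\LL)\,u(e)^k,\qquad f_{\kappa,\kappa}(\LL)=1.
\]
We set $f_{\kappa,k}(\LL)=0$ for $k>\kappa$, and we abbreviate $f_{\kappa,k}=f_{\kappa,k}(1)$. For $\kappa\geq1$ these integers are the coefficients of $2T_\kappa(1+u/2)$, where $T_\kappa$ is the Chebyshev polynomial. Thus
\begin{equation}\label{eq:cheb}
f_{0,0}=1,\qquad f_{\kappa,k}=\frac2{(2k)!}\prod_{s=0}^{k-1}(\kappa^2-s^2)\ \geq0\quad(\kappa\geq1).
\end{equation}

\begin{defi}
Put $p_0=[J]$, and for $k\geq0$ put
\[
p_{k+1}=\sum_{\kappa=0}^{g-1}f_{\kappa,k}(\LL)[C_{g-1-\kappa}].
\]
For a partition $\lambda$ with at most $n$ parts, put
\[
b_\lambda(\LL)=\sum_{S\subset\Delta}\gamma_S\,\Theta_S\ m_\lambda\big(u(e):e\in E_S\big).
\]
\end{defi}

\begin{prop}\label{prop:expansion}
The rational functions $b_\lambda$ lie in $\ZZ[\LL,\LL^{-1}]$, and for every curve
\begin{equation}\label{eq:expansion}
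[M]=\LL^{(g-1)|\Phi^+|}\sum_{\ell(\lambda)\leq n}b_\lambda(\LL)\ p_0^{\,n-\ell(\lambda)}p_{\lambda_1}\cdots p_{\lambda_{\ell(\lambda)}}.
\end{equation}
Moreover $b_\lambda(1)=0$ if $|\lambda|>n$.
\end{prop}

\begin{proof}
Proposition \ref{prop:zeta} reads $\LL^{-eg}P(\LL^e)=\sum_kp_ku(e)^k$. Together with Proposition \ref{prop:inversion} this gives \eqref{eq:expansion}. The sum is finite because $p_k=0$ for $k>g$.

By definition $b_\lambda\in\ZZ((\LL))$. Choose a very general curve of genus $g>\lambda_1$. The Mumford--Tate group of $H^1(C)$ is $\mathrm{GSp}_{2g}$, so the classes $[\Lambda^aH^1(C)]$ with $1\leq a\leq g$ are algebraically independent over $\ZZ((\LL))$. For $0\leq k\leq g$, the class $p_k$ is $[\Lambda^{g-k}H^1(C)]$ plus a $\ZZ[\LL]$-linear combination of lower exterior powers. In particular $p_g=1$, and the products in \eqref{eq:expansion} with all parts at most $g$ are distinct monomials in the algebraically independent elements $p_0,\dots,p_{g-1}$. These elements, together with $\LL^{\pm1}$, generate the representation ring of $\mathrm{GSp}_{2g}$. The class $[M]$ lies in that ring, because $H^*(M)$ is finite dimensional. Hence $b_\lambda$ is a Laurent polynomial.

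At $\LL=1$ the function $\gamma_S$ has a pole of order $2n$, and each $u(e)$ vanishes to order at least two. This proves the last assertion.
\end{proof}

\begin{defi}\label{def:N}
For a multiset $\kappa=\{\kappa_1,\dots,\kappa_j\}$ of nonnegative integers with $j\leq n$, put
\[
N(\kappa)=\sum_{\ell(\lambda)=j,\ |\lambda|\leq n}f(\kappa,\lambda)\,b_\lambda(1),\qquad
f(\kappa,\lambda)=\sum_{\kappa'}\prod_{a=1}^jf_{\kappa'_a,\lambda_a-1},
\]
where $\kappa'$ runs over the distinct orderings of $\kappa$.
\end{defi}

Reducing \eqref{eq:expansion} modulo $\LL-1$ shows that the two sides of \eqref{eq:main} have the same virtual class. So \eqref{eq:main} holds whenever its multiplicities are nonnegative. If $K\geq1$ is an upper bound for the $\kappa_a$, then \eqref{eq:cheb} gives
\begin{equation}\label{eq:fbounds}
f(\kappa,\lambda)\geq0,\qquad f(\kappa,(1^j))\geq1,\qquad f(\kappa,\lambda)=O\big(K^{2(|\lambda|-j)}\big),
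\end{equation}
with a constant that depends only on $n$.

\section{Exponents and the Cartan matrix}

Let $x_1,\dots,x_n$ be variables, and let $X=\diag(x_1,\dots,x_n)$. For a partition $\lambda$ with at most $n$ parts put $F_\lambda(x)=m_\lambda(XA)$. This is a homogeneous polynomial of degree $|\lambda|$. It is nonzero, because the eigenvalues of $A$ are positive.

\subsection{A global residue}

The first lemma is a well-known consequence of Kostant's description of the exponents \cite{Kos}.

\begin{lemm}\label{lem:spectrum}
At the point $x(S)$, the eigenvalues of $XA$ are the numbers $e(e+1)$ with $e\in E_S$.
\end{lemm}

\begin{proof}
Consider the reductive Lie algebra dual to that of $G_S$, which has the same exponents. Its Cartan subalgebra has the basis $\alpha_1,\dots,\alpha_n$. It has Chevalley generators $\xi_i,\eta_i$ for $i\in S$, with $[\xi_i,\eta_i]=\alpha_i$. The elements $\xi=\sum\xi_i$, $2\rho_S$ and $\eta=\sum x_i(S)\eta_i$ form a principal $\mathfrak{sl}_2$-triple, and
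\[
[\xi,[\eta,\alpha_j]]=\sum_ix_i(S)A_{ij}\,\alpha_i.
\]
By \cite{Kos}, the Lie algebra is a sum of irreducible $\mathfrak{sl}_2$-modules of dimensions $2e+1$, for $e\in E_S$, and the Cartan subalgebra is its zero weight space. On the zero weight line of the module of dimension $2e+1$, the operator $\xi\eta$ acts by $e(e+1)$.
\end{proof}

Regard $a_i=2-\sum_jA_{ij}x_j$ as a polynomial, and consider the equations
\begin{equation}\label{eq:system}
-x_ia_i=0\qquad(i\in\Delta).
\end{equation}
All principal minors of $A$ are nonzero. Hence the solutions are exactly the $2^n$ points $x(S)$, and there are no solutions at infinity in $\mathbb P^n$. The Jacobian matrix of \eqref{eq:system} is $XA-\diag(a_i)$, which is block triangular at $x(S)$. By Lemma \ref{lem:spectrum} its determinant at that point is
\[
D_S=\prod_{i\notin S}(-a_i(S))\prod_{e\in E_S,\ e>0}e(e+1).
\]

\begin{defi}
For a polynomial $F(x)$, put $I(F)=\sum_{S\subset\Delta}F(x(S))/D_S$.
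\end{defi}

\begin{prop}\label{prop:residue}
(1) If $\deg F<n$, then $I(F)=0$. \\
(2) If $F$ is a monomial of degree $n$, then $I(F)>0$. \\
(3) If $F$ is a monomial of degree $n-2$, and the nodes $i,j$ are adjacent, then $I(x_i^2F)\geq\frac12I(x_ix_jF)$.
\end{prop}

\begin{proof}
The Euler--Jacobi theorem \cite[Chapter 5]{GH} concerns $n$ polynomials in $n$ variables, of degrees $d_i$, with simple common zeros and none at infinity. It says that the sum over the zeros of $F$ divided by the Jacobian determinant vanishes if $\deg F<\sum(d_i-1)$. This gives (1).

The definition of $I$ and assertion (1) make sense for any Dynkin diagram, connected or not. In this generality we show, by induction on $n$, that $I$ is nonnegative on monomials of degree $n$. For the empty diagram $I(1)=1$. Let $I_i$ be the functional of the diagram $\Delta\setminus\{i\}$. The formula for $D_S$ gives
\[
I(-a_iF)=I_i(F|_{x_i=0}).
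\]
We also have $x_j=x_j(\Delta)-\sum_i(A^{-1})_{ji}a_i$. For a monomial $F$ of degree $n-1$, part (1) therefore yields
\[
I(x_jF)=\sum_i(A^{-1})_{ji}\,I_i(F|_{x_i=0}).
\]
The entries of $A^{-1}$ are nonnegative, and the induction is complete.

Now let $F$ be a monomial of degree $n-2$. From $I(x_ia_iF)=0$ and (1) we get
\[
2I(x_i^2F)=\sum_{j\neq i}|A_{ij}|\,I(x_ix_jF),
\]
and (3) follows.

Finally we prove (2). Only $S=\Delta$ contributes to $I(x_1\cdots x_n)$, which equals $1/\det A>0$. Any other monomial of degree $n$ has a node with exponent at least two and a node with exponent zero. Choose such a pair at minimal distance in the connected diagram $\Delta$. The nodes between them have exponent one, so successive applications of (3) move one unit of exponent from the first node to the second. This lowers the number of zero exponents, and (2) follows by induction on that number.
\end{proof}

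\begin{rema}
Up to normalization, \eqref{eq:system} is the presentation of the equivariant cohomology of the Peterson variety in \cite{HHM}, and the numbers in (2) are Postnikov's mixed Eulerian numbers \cite{Pos}. The moves in (3) are familiar in type $A$, see \cite{Pet}.
\end{rema}

\subsection{Positivity}

We now relate $F_\lambda$ to colourings of graphs. The identity \eqref{eq:cauchy} below is Stanley's \cite{St2}.

Root the Dynkin diagram at one of its end nodes, and let $\pi(j)$ denote the parent of a node $j$ other than the root. Define
\[
q_i=2-\sum_{\pi(j)=i}\frac{A_{ij}A_{ji}}{q_j}.
\]
Conjugation by a diagonal matrix takes $A$ to the positive definite symmetric matrix $\widetilde A$ with off-diagonal entries $-\sqrt{A_{ij}A_{ji}}$. The $q_i$ are the pivots of $\widetilde A$ when children are eliminated before their parents. Hence $q_i>0$.

Let $H$ be the bipartite tree with vertices $i$ and $i'$, for $i\in\Delta$, and with the following weighted edges:
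\[
\{i,i'\}\ \text{ of weight }\ q_ix_i,\qquad
\{\pi(j),j'\}\ \text{ of weight }\ \frac{A_{j\pi(j)}A_{\pi(j)j}}{q_j}\,x_{\pi(j)}.
\]
Let $\Gamma$ be the line graph of $H$. Each vertex $v$ of $\Gamma$ has a weight $s_v$, which is a positive multiple of one of the variables. For a tuple $\mu=(\mu_v)$ of nonnegative integers, let $\Gamma^\mu$ be obtained by replacing each $v$ by a clique of size $\mu_v$, and joining two of these cliques completely if the corresponding vertices are adjacent.

\begin{lemm}\label{lem:cauchy}
We have
\begin{equation}\label{eq:cauchy}
\sum_\lambda F_\lambda(x)\,\mathsf e_\lambda(z)=\sum_\mu\mathsf X_{\Gamma^\mu}(z)\prod_v\frac{s_v^{\mu_v}}{\mu_v!}.
\end{equation}
\end{lemm}

\begin{proof}
We have $\widetilde A=BB^{t}$, where the nonzero entries of $B$ are
\[
B_{ii}=\sqrt{q_i},\qquad B_{\pi(j)j}=-\sqrt{A_{j\pi(j)}A_{\pi(j)j}/q_j}.
\]
By the Cauchy--Binet formula, $\mathsf e_k(XA)=\mathsf e_k(X\widetilde A)$ is the sum of the squares of the $k\times k$ minors of $X^{1/2}B$. A forest has at most one perfect matching, so each minor has at most one nonzero term. Thus $\mathsf e_k(XA)$ is the total weight of the matchings of $H$ with $k$ edges. In other words
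\[
\det(1+zXA)=\sum_U\prod_{v\in U}zs_v,
\]
where $U$ runs over the independent sets of $\Gamma$.

Take the product of this identity over $z=z_1,z_2,\dots$. By the dual Cauchy identity, the left side becomes the left side of \eqref{eq:cauchy}. A term on the right assigns a finite set of colours to each vertex of $\Gamma$, in such a way that adjacent vertices receive disjoint sets. An assignment with sets of sizes $\mu_v$ corresponds to exactly $\prod\mu_v!$ proper colourings of $\Gamma^\mu$.
\end{proof}

\begin{prop}\label{prop:positive}
Let $|\lambda|\leq n$. Assume that $\lambda=(1^j)$ for some $j\geq0$, or that $G$ is not of type $D_n$ $(n\geq7)$, $E_7$ or $E_8$. Then $I(F_\lambda F)>0$ for every monomial $F$ of degree $n-|\lambda|$.
\end{prop}

\begin{proof}
By Proposition \ref{prop:residue} (2), the conclusion holds whenever $F_\lambda$ has nonnegative coefficients. This is so for $\lambda=(1^j)$, since the nonzero coefficients are then principal minors of $A$.

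Suppose that the Dynkin diagram is a path. Then $H$ and $\Gamma$ are paths. Number the vertices of $\Gamma$ consecutively. Then $\Gamma^\mu$ is the intersection graph of the intervals $[v,v+1]$, taken with multiplicities $\mu_v$. By Theorem \ref{thm:Hikita} and Lemma \ref{lem:cauchy}, every $F_\lambda$ has nonnegative coefficients.

There remain the types $D_4$, $D_5$, $D_6$ and $E_6$. Call the branch node $b$ and its neighbours $1,2,3$. The graph $\Gamma$ is a triangle with a path attached to each vertex. Of the graphs in Theorem \ref{thm:Wegner}, it contains as an induced subgraph only a single net, and the product of the weights of this net is a multiple of $x_b^3x_1x_2x_3$.

None of the graphs in Theorem \ref{thm:Wegner} has two vertices with the same closed neighbourhood. So an induced copy of one of them in $\Gamma^\mu$ maps injectively to $\Gamma$. It follows that a graph $\Gamma^\mu$ with at most six vertices is either a unit interval graph or that net. By Theorem \ref{thm:Hikita}, \eqref{eq:net} and \eqref{eq:cauchy}, the only coefficient of an $F_\lambda$ with $|\lambda|\leq6$ that can be negative is that of $x_b^3x_1x_2x_3$ in $F_{(3,3)}$.

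We are left with $n=6$ and $\lambda=(3,3)$. We have $F_{(3,3)}=\tr\big((\Lambda^2(XA))^3\big)$. For $i,j\in\{1,2,3\}$, the minor of $A$ with rows $b,i$ and columns $b,j$ is $3$ if $i=j$, and $-1$ otherwise. Hence the terms of $F_{(3,3)}$ of the form $x_b^3$ times a cubic in $x_1,x_2,x_3$ add up to
\[
x_b^3\Big(27\sum_ix_i^3+9\sum_{i\neq j}x_i^2x_j-6x_1x_2x_3\Big).
\]
For each of the six pairs $i\neq j$, Proposition \ref{prop:residue} (3) gives
\[
I(x_b^3x_i^2x_j)\geq\tfrac12I(x_b^4x_ix_j)\geq\tfrac14I(x_b^3x_1x_2x_3).
\]
Therefore $I(F_{(3,3)})\geq(\frac{54}4-6)\,I(x_b^3x_1x_2x_3)>0$.
\end{proof}

\section{Groups of arbitrary rank}

In this section $w=(w_1,\dots,w_m)$ is uniformly distributed in $W^m$, and $\EE$ denotes the average. For $i\in\Delta$ put
\[
c_i=\sum_{p=1}^m\EE\Big[\,|\alpha_i(w_p\tau_p)|\,\big(1-|\alpha_i(w_p\tau_p)|\big)\Big].
\]
Then $0<c_i\leq m$. If all $\tau_p$ lie in a compact set $\mathfrak K\subset\mathfrak A$, then $c_i\geq\epsilon m$ for a constant $\epsilon=\epsilon(\mathfrak K)>0$. For $S\subset\Delta$ consider the random variable
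\[
Y_S=d(w)-\tfrac m2|\Phi^+|-\langle2\rho^S,y(w)\rangle.
\]

\begin{lemm}\label{lem:variance}
The variable $Y_S$ is a sum of $m$ independent variables of mean zero, each bounded in terms of $G$ alone. Its variance is $\sigma+\sum_ic_ix_i(S)$, where $\sigma$ does not depend on $S$.
\end{lemm}

\begin{proof}
Put $y=w_p\tau_p$. The $p$-th summand of $Y_S$ is $U-V_S$, where
\[
U=\tfrac12\sum_{\alpha\in\Phi^+}\operatorname{sgn}\alpha(y),\qquad V_S=\langle2\rho^S,y\rangle.
\]
Both have mean zero, and both are bounded because $|\alpha(y)|<1$.

Let $\alpha$ be a root and let $\phi$ be an odd function. Since the distribution of $y$ is invariant under the reflection in $\alpha$, we have
\[
\EE\big[\phi(\alpha(y))\,y\big]=\tfrac12\,\EE\big[\phi(\alpha(y))\,\alpha(y)\big]\,\alpha^\vee.
\]
Apply this to the sign function and to the identity. Using $\langle\rho^S,\alpha^\vee\rangle=0$ for $\alpha\in\Phi_S^+$, we obtain
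\[
\EE[UV_S]=\tfrac14\sum_{\alpha\in\Phi^+}\EE|\alpha(y)|\ \langle2\rho^S,\alpha^\vee\rangle,\qquad
\EE[V_S^2]=\tfrac12\sum_{\alpha\in\Phi^+}\EE[\alpha(y)^2]\ \langle2\rho^S,\alpha^\vee\rangle.
\]
Put $\theta_\alpha=\EE[\,|\alpha(y)|-\alpha(y)^2]$ and $\zeta=\frac12\sum_{\alpha\in\Phi^+}\theta_\alpha\alpha^\vee$. Then
\[
\EE[(U-V_S)^2]=\EE[U^2]-\langle2\rho^S,\zeta\rangle
=\EE[U^2]-\langle2\rho^{\emptyset},\zeta\rangle+\sum_ix_i(S)\,\alpha_i(\zeta).
\]
The function $\alpha\mapsto\theta_\alpha$ is $W$-invariant, and the $i$-th simple reflection permutes $\Phi^+\setminus\{\alpha_i\}$. Hence $\alpha_i(\zeta)=\theta_{\alpha_i}$. The lemma follows by summing over $p$.
\end{proof}

\begin{prop}\label{prop:asymptotic}
Let $k=n-|\lambda|$. If $k=0$, then $b_\lambda(1)=|W|^mI(F_\lambda)$. If $k>0$, then
\[
\frac{b_\lambda(1)}{|W|^m}=\frac1{2^kk!}\,I\Big(F_\lambda\cdot\big(\textstyle\sum_ic_ix_i\big)^k\Big)+O(m^{k-1/2}),
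\]
with a constant that depends only on $G$.
\end{prop}

\begin{proof}
Substitute $\LL=\exp h$. Then $u(e)=e(e+1)h^2+O(h^3)$ and $(1-\LL)(1-\LL^a)=ah^2+O(h^3)$. By Lemma \ref{lem:spectrum} we can write
\[
\gamma_S\ m_\lambda\big(u(e):e\in E_S\big)=h^{-2k}\psi_S(h),\qquad\psi_S(0)=\frac{F_\lambda(x(S))}{D_S}.
\]
Here $\psi_S$ is holomorphic at $0$ and depends only on $G$, $S$ and $\lambda$. Since $2\rho^S=\sum_ia_i(S)\omega_i$, we also have
\[
\LL^{-m|\Phi^+|/2}\,\Theta_S=|W|^m\,\EE\exp\big(h(Y_S+R_S)\big),
\]
where the rounding error $R_S$ satisfies $0\leq R_S\leq\sum_ia_i(S)$.

The function $\LL^{-m|\Phi^+|/2}b_\lambda(\LL)$ is holomorphic at $h=0$, by Proposition \ref{prop:expansion}. Therefore $b_\lambda(1)/|W|^m$ is the coefficient of $h^{2k}$ in
\[
\sum_S\psi_S(h)\ \EE\exp\big(h(Y_S+R_S)\big).
\]
For $k=0$ this coefficient is $I(F_\lambda)$.

Let $k>0$. By Lemma \ref{lem:variance}, the first cumulant of $Y_S$ is zero and each of the others is $O(m)$. Expressing moments through cumulants, we get $\EE|Y_S|^l=O(m^{l/2})$ for each fixed $l$, and
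\[
\EE[Y_S^{2k}]=\frac{(2k)!}{2^kk!}\Big(\sigma+\sum_ic_ix_i(S)\Big)^k+O(m^{k-1}).
\]
Apart from the terms $\psi_S(0)\,\EE[Y_S^{2k}]/(2k)!$, every contribution to the coefficient of $h^{2k}$ has degree at most $2k-1$ in $Y_S$, and so is $O(m^{k-1/2})$. Hence
\[
\frac{b_\lambda(1)}{|W|^m}=\frac1{2^kk!}\,I\Big(F_\lambda\cdot\big(\sigma+\textstyle\sum_ic_ix_i\big)^k\Big)+O(m^{k-1/2}).
\]
The terms that contain $\sigma$ have degree less than $n$ in $x$. They contribute zero by Proposition \ref{prop:residue} (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
All constants below depend only on $G$ and $\mathfrak K$. Proposition \ref{prop:asymptotic} gives $b_\lambda(1)=O(|W|^mm^{n-|\lambda|})$ for every $\lambda$ with $|\lambda|\leq n$. Since $c_i\geq\epsilon m$, it also gives constants $\epsilon'>0$ and $m_1$ such that
\begin{equation}\label{eq:lower}
b_\lambda(1)\geq\epsilon'\,|W|^m\,m^{n-|\lambda|}\qquad(m\geq m_1)
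\end{equation}
for every $\lambda$ to which Proposition \ref{prop:positive} applies.

For a group as in (2), the inequality \eqref{eq:lower} holds for all $\lambda$ with $|\lambda|\leq n$. By Definition \ref{def:N} and \eqref{eq:fbounds}, we get $N(\kappa)>0$ for all $\kappa$ once $m\geq m_1$.

For an arbitrary group, \eqref{eq:lower} holds for $\lambda=(1^j)$. Every other partition of length $j$ has size greater than $j$. Put $K=\max(1,g)$, which bounds all the $\kappa_a$ that occur in \eqref{eq:main}. By \eqref{eq:fbounds} there is a constant $\epsilon''$ such that, for $m\geq m_1$,
\[
\frac{N(\kappa)}{|W|^m\,m^{n-j}}\ \geq\ \epsilon'-\epsilon''\sum_{s=1}^{n-j}\Big(\frac{K^2}m\Big)^s.
\]
The right side is positive if $m\geq m_0K^2$ with $m_0\geq m_1$ large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:few}]
By Propositions \ref{prop:positive} and \ref{prop:asymptotic}, the integers $b_\lambda(1)$ with $|\lambda|=n$ are positive. The others are bounded in terms of $G$ and $m$. If $\kappa$ has $n$ elements, only $\lambda=(1^n)$ contributes to $N(\kappa)$, so $N(\kappa)>0$.

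Suppose that $\kappa$ has $j$ elements, with $1\leq j<n$, and let $K'\geq1$ be the largest of them. The partitions of size less than $n$ contribute $O(K'^{\,2(n-j-1)})$ to $N(\kappa)$. Each partition of size $n$ contributes a nonnegative amount. Among them, $(n-j+1,1^{j-1})$ contributes at least $f_{K',n-j}$, which grows like $K'^{\,2(n-j)}$ by \eqref{eq:cheb}. Hence $N(\kappa)>0$ when $K'$ is large.
\end{proof}

\section{Rank 2 cases}

Let $n=2$, and let $\mathsf h$ be the Coxeter number of $G$. Modulo $\LL-1$ and for $g\geq1$ we have
\[
p_1\equiv[C_{g-1}]+2\sum_{k=0}^{g-2}[C_k],\qquad p_2\equiv\sum_{k=0}^{g-2}(g-1-k)^2[C_k].
\]
The following statement is a more precise form of Theorem \ref{thm:rank2}.

\begin{theo}
Let $n=2$ and $m\in\{1,2\}$. Then $b_\lambda(1)\geq0$ for all $\lambda$, and
\[
[M]\equiv|W|^m\big(p_1^2+\varrho\,[J]\,p_2\big)+b_{(1)}(1)\,[J]\,p_1\pmod{\LL-1},
\]
where $\varrho=2$, $5$, $14$ for $G=\mathrm{SL}_3$, $\mathrm{Sp}_4$, $G_2$ respectively.
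\end{theo}

\begin{proof}
Only $S=\Delta$ contributes to $I(F_{(1,1)})$, so this number is $1$. The exponents of $G$ are $1$ and $\mathsf h-1$. Hence the polynomial $F_{(2)}-4$ takes the values $\mathsf h^2(\mathsf h-1)^2$, $0$ and $-4$ at $x(S)$ for $|S|=2$, $1$ and $0$. We have $D_\Delta=2\mathsf h(\mathsf h-1)$, $D_\emptyset=4$ and $I(1)=0$. So
\[
I(F_{(2)})=\tfrac12\mathsf h(\mathsf h-1)-1=\varrho.
\]
By Proposition \ref{prop:asymptotic}, this determines $b_{(1,1)}(1)$ and $b_{(2)}(1)$.

The two remaining coefficients do not depend on the curve, so we may compute them in low genus. For $g=0$ the moduli stack has negative dimension, because $m\leq2$. It is therefore empty, and \eqref{eq:expansion} gives $b_\emptyset=0$. For $g=1$ we then get
\[
[M]\equiv b_{(1)}(1)[J]+|W|^m.
\]
So $2b_{(1)}(1)$ is the dimension of the odd cohomology of $M$ in genus one, and it is nonnegative.
\end{proof}

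\begin{rema}
In the rank three formula of \cite{GL}, one can replace each $[C_k]$ with $k\geq g$ by $(k-g+1)[J]+[C_{2g-2-k}]$ modulo $\LL-1$. The formula becomes $[M(3,L)]\equiv p_1^2+2[J]p_2$, in agreement with the value $\varrho=2$.
\end{rema}

\section{Final remarks and discussions}

\subsection{The remaining types}

The restriction on $G$ in Theorem \ref{thm:main} (2) and in Theorem \ref{thm:few} enters only through Proposition \ref{prop:positive}. For $E_7$ and $E_8$ the missing statement is a finite list of inequalities between explicit rational numbers, which we have not checked. For $D_n$ one needs an argument that compensates for the net in all degrees, as we did in degree six.

\subsection{Few marked points}

For $|\lambda|<n$ our estimate of $b_\lambda(1)$ is useful only if $m$ is large. Theorems \ref{thm:few} and \ref{thm:rank2} suggest that this is a limitation of the method.

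\begin{conj}
We have $b_\lambda(1)\geq0$ for every $G$, every $m\geq1$, all generic weights and all $\lambda$. In particular \eqref{eq:main} always holds.
\end{conj}

\subsection{Derived categories}

In view of Orlov's conjectures \cite{Orl}, one may hope to lift \eqref{eq:main} to a semiorthogonal decomposition. Additive invariants of derived categories do not distinguish Tate twists, so $\sim$ is the natural equivalence for this purpose. Outside type $A$, however, stable bundles can have noncentral automorphisms. The twisted sectors of the moduli stack then contribute to its Hochschild homology, and they would have to be added to the multiplicities $N(\kappa)$.

\end{document}
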